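\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pf}{\paragraph{Proof.}}
\newcommand{\done}{\hfill$\Box$\bigskip}

\begin{document}
\title{Viscous Decay and Burgers Wave Structures in the b-Family of 1+1
Evolutionary PDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the large-time behavior on the real line of the viscous
equations of Holm and Staley,
\[
m_t\ +\underbrace{\ um_x\ }_{\hbox{convection}}
+\underbrace{\ b\,u_xm\ }_{\hbox{stretching}}
=\underbrace{\ \nu\,m_{xx}\ }_{\hbox{viscosity}},
\qquad u=g*m .
\]
Their simulations found ramps and cliffs for $-1<b<1$, peakons for $b>1$ and
leftons for $b<-1$. We prove that for nonnegative momentum this division is
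transient whenever $\nu>0$.

For every real $b$ and every even kernel $g$ in a general class, each solution
with finite nonnegative momentum converges to the self-similar viscous Burgers
wave of the same total momentum. No smallness is assumed. The amplitude is at
most $Ct^{-1/2}$, where $C$ depends on the data only through the total
momentum. Under moment conditions the $L^1$ error is $O(t^{-1/2})$, and this
rate is optimal.

For $0<b\le3$ and the peakon kernel, the sign condition can be dropped. Every
solution, including any collection of peakons and antipeakons, is global and
converges to the Burgers wave.

For $b>3$ it cannot be dropped. Every antisymmetric head-on peakon collision
blows up in finite time if the viscosity is small enough.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The viscous b-family and its Burgers wave}

We shall study the initial value problem on the real line for
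\begin{equation}\label{eq}
m_t+um_x+b\,u_xm=\nu\,m_{xx},\qquad u=g*m ,
\end{equation}
where $b\in\R$ and $\nu>0$. The initial momentum $m_0$ is a finite signed
measure, with total momentum $M=\int m_0$. Thus the pulson trains
$u_0=\sum p_i\,g(x-q_i)$ are admissible data.

The kernel $g$ is even and Lipschitz, and satisfies
\begin{equation}\label{G}
|g(x)|+(1+|x|)\,|g'(x)|\le\Gamma(|x|)\quad\hbox{a.e.},
\end{equation}
for some bounded, nonincreasing, integrable function $\Gamma$ on $[0,\infty)$.
It need not be positive or monotone. Gaussian, Lorentzian and compactly
supported kernels qualify. So does the {\bf peakon kernel}
$g=(2\alpha)^{-1}e^{-|x|/\alpha}$, for which $m=u-\alpha^2u_{xx}$.

Set
\[
\kappa=\int g\,dx,\qquad \gamma=\frac{\kappa(b+1)}2,\qquad
\sigma=\frac\gamma\nu,\qquad M_\sigma=\frac{1-e^{-\sigma M}}{\sigma},
\]
with $M_\sigma=M$ if $\sigma=0$. Let $H=(4\pi\nu t)^{-1/2}e^{-x^2/4\nu t}$.
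The {\bf Burgers wave} of momentum $M$ is
\begin{equation}\label{Theta}
\Theta(x,t)=\frac{M_\sigma H(x,t)}{1-\sigma M_\sigma\int_{-\infty}^xH(y,t)\,dy}\,.
\end{equation}
It solves $\Theta_t+(\gamma\Theta^2)_x=\nu\Theta_{xx}$ with data $M\delta(x)$.
For small $\nu$ and $\gamma M\ne0$ it has the shape of a ramp ending in a cliff.

Our main result, Theorem \ref{main}, says that $\Theta$ attracts every solution
with $m_0\ge0$, for all $b$, $g$ and $\nu$. The difficulty is that the
nonlinearity can dominate viscosity for a long time. It supports coherent
structures such as peakons and leftons, and for general $b$ and $g$ no
decreasing energy is available. We shall construct a Lyapunov functional from
the cumulative momentum instead.

\subsection{Outline of the paper}

Section \ref{history} reviews earlier work and records the local theory.
Section \ref{weights} constructs the Lyapunov functional. Section \ref{fate}
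deduces convergence to the Burgers wave. Section \ref{signed} removes the sign
condition for the peakon kernel when $0<b\le3$, and section \ref{blowup} proves
blow-up when $b>3$. Section \ref{concl} collects the conclusions and the
remaining questions.

\section{History and general properties of the viscous equation}\label{history}

With $\nu=0$ and the peakon kernel, equation (\ref{eq}) is the Camassa--Holm
equation \cite{CH} for $b=2$ and the Degasperis--Procesi equation \cite{DHH}
for $b=3$. Fringer and Holm \cite{FH} introduced general kernels for $b=2$.
Holm and Staley \cite{HS} studied the whole family. They observed numerically
that ramps and cliffs are stable for $-1<b<1$ with small viscosity, and give way
to peakons for $b>1$ and to leftons for $b<-1$. They also computed the decay of
peakons under viscosity for $b=0,1,2,3$. Their $H^1$ estimate applies to
(\ref{eq}) only for $b=2$ and the peakon kernel.

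Later stability theory has concentrated on $\nu=0$ and nonnegative momentum.
Molinet \cite{M1,M2} proved asymptotic stability of peakons for $b=2,3$. Chen
and Qiao \cite{CQ} proved their orbital stability for all $b>1$. Leftons were
shown to be orbitally stable by Hone and Lafortune \cite{HL}, and
asymptotically stable by Wu, Liu and Wang \cite{WLW}. These are statements about
small perturbations of inviscid waves.

For local viscous conservation laws, convergence to (\ref{Theta}) goes back to
Hopf \cite{Hopf}; see also Escobedo and Zuazua \cite{EZ}. The closest nonlocal
result is due to Karch and Suzuki \cite{KS}, whose equation contains the case
$b=1$ of (\ref{eq}). They showed that nonnegative solutions which decay at the
rate of the heat equation, as small solutions do, approach a linear or nonlinear
diffusion wave. Carrillo, G\'omez-Castro, Yao and Zeng \cite{CGYZ} treated large
data for aggregation-diffusion equations by using their free energy. The
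stretching term in (\ref{eq}) destroys the comparison principle and, for
$b\ne1$, the entropy identity. We know of no earlier large-data asymptotic
result for (\ref{eq}) with general $b$.

The short-wave limit of the peakon equation is the generalized Proudman--Johnson
equation. Chen and Okamoto \cite{CO} proved that its viscous periodic solutions
are global in the range corresponding to $-1\le b\le3$. Guo and Jiu \cite{GJ}
found viscous blow-up for parameters corresponding to $b$ just below $-1$.

\subsection{The momentum flux}

Since $g'$ is odd, equation (\ref{eq}) is the conservation law
\begin{equation}\label{cons}
m_t+J_x=\nu m_{xx},\qquad
J(x)=u(x)m(x)+(1-b)\iint_{y<x<z}g'(z-y)\,m(y)m(z)\,dy\,dz .
\end{equation}
Indeed, the $x$-derivative of the double integral is $-u_xm$. The flux commutes
with the reflection $m(x)\to m(-x)$. It is $J=J[m,m]$ for the bilinear form
\[
J[f_1,f_2](x)=\iint f_1(x+r_1)f_2(x+r_2)\,d\mu(r_1,r_2),
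\]
\[
d\mu=\big[\delta(r_1)g(r_2)+(1-b)\,g'(r_2-r_1){\bf 1}_{r_1<0<r_2}\big]dr_1dr_2 .
\]
By (\ref{G}) the measure $\mu$ has finite total variation $\|\mu\|$, and
$\int d\mu=\gamma$. Writing $\|\cdot\|_p$ for the $L^p(\R)$ norm, we have
\begin{equation}\label{bil}
\|J[f_1,f_2]\|_p\le\|\mu\|\,\|f_1\|_{p_1}\|f_2\|_{p_2},\qquad
\|J[f_1,f_2]\|_p\le C\|f_1\|_p\|f_2\|_1 ,
\end{equation}
where $1/p=1/p_1+1/p_2$. The second bound uses $|g'(z-y)|\le\Gamma(x-y)$ for
$y<x<z$.

The {\bf cumulative momentum} $F(x,t)=\int_{-\infty}^xm\,dy$ satisfies
\begin{equation}\label{Feq}
F_t+J=\nu F_{xx}.
\end{equation}
Hence, for any real $\lambda$,
\begin{equation}\label{HC}
(\partial_t-\nu\partial_x^2)\,e^{-\lambda F}
=\lambda e^{-\lambda F}\,(J-\nu\lambda m^2).
\end{equation}
For the Burgers flux $J=\gamma m^2$ and $\lambda=\sigma$, this is the
transformation of Hopf \cite{Hopf} and Cole \cite{Cole}.

\subsection{Local solutions and smoothing}

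Let $S(t)$ denote convolution with $H(\cdot,t)$. A solution means a solution of
\begin{equation}\label{duh}
m(t)=S(t)m_0-\int_0^t\partial_xS(t-s)J(s)\,ds
\end{equation}
that is continuous into $L^1$ for $t>0$ and bounded in $L^1$ near $t=0$.

\begin{lemma}[Local theory]\label{local}
(a) There is a unique solution on a maximal interval $(0,T_*)$. It is continuous
into every $W^{k,p}$ and conserves $M$. A finite first moment of $|m_0|$
persists. If $T_*<\infty$, then $\|m(t)\|_1\to\infty$ as $t\to T_*$.

(b) Suppose that $\|m\|_1\le\Lambda$ on $[s,s+1]$, or that
$\|m\|_\infty\le\Lambda$ there. Then for $p\le q$ and $s<t\le s+1$,
\[
\|\partial_x^km(t)\|_q\le C\,(t-s)^{-(k+1/p-1/q)/2}\,\|m(s)\|_p .
\]
Here $C$ depends only on $k,\Lambda,b,\nu,\Gamma$. In the second case it depends
only on $k,\Lambda,\nu,\|\mu\|$.

(c) If $m_0\ge0$, then $m\ge0$ and $T_*=\infty$. If $m_0$ is odd and nonpositive
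on $x>0$, then so is $m(t)$.
\end{lemma}

\pf This is the standard Duhamel argument, based on (\ref{bil}) and
\[
\|\partial_x^kS(t)\|_{L^p\to L^q}\le Ct^{-(k+1/p-1/q)/2}.
\]
The right side of (\ref{duh}) is a contraction on a ball of
$L^\infty(0,T;L^1)$, with $T$ determined by the total variation of $m_0$. The
bound $\|xJ\|_1\le C\|m\|_1\|xm\|_1$ propagates the first moment.

In either case of (b) we have $\|J\|_p\le C\Lambda\|m\|_p$. The Duhamel term is
therefore absorbed on a time interval whose length depends only on the stated
quantities. Derivatives are estimated inductively in the same way, because
$\partial_xJ[f_1,f_2]=J[\partial_xf_1,f_2]+J[f_1,\partial_xf_2]$.

For (c), regard (\ref{eq}) as a linear equation with the bounded coefficients
$u$ and $bu_x$, and apply the maximum principle. Oddness is preserved by
uniqueness. Measure data are reached as limits of the smooth data
$S(\varepsilon)m_0$. If $m\ge0$, then $\|m\|_1=M$, so the solution is global.
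\done

\section{Hopf--Cole weights for nonnegative momentum}\label{weights}

In this section $m_0\ge0$ and $M>0$. All constants depend only on $M$, $b$,
$\nu$ and $\Gamma$.

We would like the right side of (\ref{HC}) to be negative for large $\lambda$.
Pointwise this can fail, because the tail of a pulse has small $m$ but feels the
velocity of the whole pulse. We shall show that it holds in the mean. The reason
is that viscosity prevents the tail from being too thin.

\subsection{A Harnack inequality at one instant}

We use Aronson's theorem \cite{Ar}. If $c_1$ and $c_2$ are bounded, the
fundamental solution $Z$ of $\partial_t-\nu\partial_x^2+c_1\partial_x+c_2$
satisfies
\[
C_0^{-1}e^{-C_0(x-y)^2}\le Z(x,t;y,t-1)\le C_0\,e^{-(x-y)^2/C_0},
\]
where $C_0\ge1$ depends only on $\nu$ and the bounds for $c_1,c_2$. The next
lemma is a familiar consequence of such bounds.

\begin{lemma}[Harnack inequality]\label{harnack}
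There are $C$ and $\theta\in(0,1)$ such that, for $t\ge2$ and all $x,z$,
\begin{equation}\label{har}
0<m(z,t)\le C\,e^{(x-z)^2}\,m(x,t)^\theta .
\end{equation}
\end{lemma}

\pf Both $|u|$ and $|u_x|$ are at most $\Gamma(0)M$, so Aronson's theorem
applies to (\ref{eq}). The lower bound gives positivity. Put
$\theta=1/(2C_0^2)$ and $\bar m=m(\cdot,t-1)$. The upper bound and H\"older's
inequality give
\[
m(z,t)\le C_0M^{1-\theta}\Big(\int e^{-2C_0(z-y)^2}\bar m(y)\,dy\Big)^\theta .
\]
Since $2(z-y)^2\ge(x-y)^2-2(x-z)^2$, the lower bound shows that the integral is
at most $C_0e^{2C_0(x-z)^2}m(x,t)$. Finally $2C_0\theta\le1$.
\done

\subsection{Viscosity dominates the weighted flux}

\begin{proposition}[Weighted flux inequality]\label{key}
There are $\lambda>0$ and $R_0$ with the following property. Let $m$ be a
continuous function of $x$ with integral $M$ that satisfies (\ref{har}). Let
$R\ge R_0$, and let $a(x)$ be a $C^1$ function with
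\[
1\le a\le e^{\lambda M},\qquad 0\le a'\le a/R .
\]
Then the weight $W=a\,e^{-\lambda F}$ satisfies
\begin{equation}\label{keyineq}
\int W|J|\,dx\le\frac{\nu\lambda}2\int Wm^2\,dx .
\end{equation}
\end{proposition}

\pf For $y\le x\le z$ we have $W(x)\le a(z)e^{-\lambda F(y)}$. Hence (\ref{G})
and (\ref{cons}) give, with $c_b=2+|b-1|$,
\begin{equation}\label{pairs}
\int W|J|\,dx\le c_b\iint_{y<z}\Gamma(z-y)\,a(z)e^{-\lambda F(y)}\,m(y)m(z)\,dy\,dz .
\end{equation}
Define $\ell(y)$ by
\[
F(y+\ell(y))-F(y)=1/\lambda ,
\]
with $\ell(y)=\infty$ if there is no solution. Because $a$ is nondecreasing,
\begin{equation}\label{comp}
W(y)\le e\,W(z)\quad\hbox{for}\quad y<z<y+\ell(y).
\end{equation}
Write $\mathcal D=\int Wm^2dx$. We divide the pairs in the double integral of
(\ref{pairs}) into three classes.

{\it Pairs with $z-y>R$.} The weight in (\ref{pairs}) is at most
$e^{\lambda M}$, and $W\ge e^{-\lambda M}$. By Young's inequality these pairs
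contribute at most $e^{2\lambda M}\mathcal D\int_R^\infty\Gamma$. For all other
pairs, $a(z)e^{-\lambda F(y)}\le e\,W(y)$.

{\it Pairs with $z-y\le R$ and $z-y<\ell(y)$.} By (\ref{comp}),
$W(y)\le e^{1/2}\sqrt{W(y)W(z)}$. Young's inequality, applied to $\sqrt W\,m$,
bounds the contribution by $e^{3/2}\|\Gamma\|_1\mathcal D$.

{\it Pairs with $\ell(y)\le z-y\le R$.} These contribute at most
\[
e\int_{\ell<\infty}W(y)m(y)U(y)\,dy,\qquad
U(y)=\int_{y+\ell(y)}^\infty\Gamma(z-y)m(z)\,dz .
\]
We claim that $\ell U\le\varepsilon(\lambda)$ wherever $\ell<\infty$, with
$\varepsilon(\lambda)\to0$ as $\lambda\to\infty$. Fix $L\ge1$ and put
$\tau(L)=\sup_{r\ge L}r\Gamma(r)$. This tends to zero as $L\to\infty$, since
$\Gamma$ is monotone and integrable.
\begin{itemize}
\item If $\ell\ge L$, then $\ell U\le M\ell\,\Gamma(\ell)\le M\tau(L)$.
\item If $\ell\le1/L$, then $\ell U\le M\Gamma(0)/L$.
\item If $1/L<\ell<L$, some $x\in[y,y+\ell]$ has
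$m(x)=1/(\lambda\ell)\le L/\lambda$. By (\ref{har}),
$m\le Ce^{L^2}(L/\lambda)^\theta$ on $[y,y+L]$. Splitting $U$ at $y+L$ gives
\[
\ell U\le CL\,\|\Gamma\|_1\,e^{L^2}(L/\lambda)^\theta+M\tau(L).
\]
\end{itemize}
Letting $\lambda\to\infty$ and then $L\to\infty$ proves the claim.

By the Cauchy--Schwarz inequality,
$1/\ell(y)\le\lambda^2\int_y^{y+\ell(y)}m^2dz$. Using (\ref{comp}) and exchanging
the order of integration, we find
\[
\int_{\ell<\infty}WmU\,dy
\le e\,\varepsilon\lambda^2\int W(z)m(z)^2
\Big(\int_{0<F(z)-F(y)<1/\lambda}m(y)\,dy\Big)dz
\le e\,\varepsilon\lambda\,\mathcal D .
\]

The three classes together give
\[
\int W|J|\,dx\le c_b\Big(e^{2\lambda M}\int_R^\infty\Gamma
+e^{3/2}\|\Gamma\|_1+e^2\lambda\,\varepsilon(\lambda)\Big)\mathcal D .
\]
Choose $\lambda$ so large that $c_be^2\varepsilon(\lambda)\le\nu/4$ and
$c_b(1+e^{3/2}\|\Gamma\|_1)\le\nu\lambda/4$. Then choose $R_0$ so that
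$e^{2\lambda M}\int_{R_0}^\infty\Gamma\le1$.
\done

\subsection{A Lyapunov functional}

\begin{proposition}[Decay in the mean]\label{mean}
There are $C$ and $T_0$ such that
\[
\int_2^{2+T}\|m(t)\|_2^2\,dt\le C\sqrt T\qquad\hbox{for}\quad T\ge T_0 .
\]
\end{proposition}

\pf Take $\lambda$ and $R\ge R_0$ as in Proposition \ref{key}. Let
$\chi_R=(2R)^{-1}e^{-|x|/R}$ and $F_*=F(\cdot,2)$. For $t\ge2$ define
\begin{equation}\label{E}
E(t)=\iint\chi_R(x-y)\Big[\cosh\lambda\big(F(x,t)-F_*(y)\big)-1\Big]dx\,dy\ \ge0 .
\end{equation}
Since $0\le F\le M$,
\[
E(2)\le C\iint\chi_R(x-y)\,|F_*(x)-F_*(y)|\,dx\,dy=CMR .
\]
The functional stays finite, because $F_t\in L^1$. Put
\[
V(x,t)=\int\chi_R(x-y)\cosh\lambda\big(F(x,t)-F_*(y)\big)\,dy\ \ge1 .
\]
We differentiate (\ref{E}) using (\ref{Feq}) and integrate by parts in $x$.
Since $\chi_R''=(\chi_R-\delta)/R^2\le\chi_R/R^2$ and $|\sinh|\le\cosh$,
\begin{equation}\label{dE}
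\frac{dE}{dt}\le\frac\nu{R^2}E-\nu\lambda^2\int Vm^2\,dx+\lambda\int V|J|\,dx .
\end{equation}
Now
\[
2V=\big(\chi_R*e^{\lambda F_*}\big)e^{-\lambda F}
+\big(\chi_R*e^{-\lambda F_*}\big)e^{\lambda F}.
\]
The first term is a weight of the kind allowed in Proposition \ref{key}. The
reflection $m(x)\to m(-x)$ sends $F(x)$ to $M-F(-x)$. It preserves (\ref{har})
and turns the second term into a weight of the same kind. Thus (\ref{keyineq})
holds for $V$, and (\ref{dE}) gives
\[
\frac{dE}{dt}\le\frac\nu{R^2}E-\frac{\nu\lambda^2}2\|m\|_2^2 .
\]
Multiply by $e^{-\nu(t-2)/R^2}$ and integrate over a time $T=R^2/\nu$.
\done

\section{The fate of pulsons, peakons and leftons under viscosity}\label{fate}

\subsection{Relaxation to the Burgers wave}

The next proposition makes no assumption on the sign of $m$. Its first step is
Nash's energy method \cite{Nash}.

\begin{proposition}[Relaxation]\label{relax}
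Let $m$ be a global solution with $\|m(t)\|_1\le M_1$ for all $t$. There is
$\delta_0>0$, depending only on $M_1,b,\nu,\Gamma$, such that the following hold
for $1\le p\le\infty$ whenever $\|m(t_*)\|_2\le\delta_0$ for some $t_*\ge1$.
\begin{enumerate}
\item[(i)] For $k\ge0$ and $t>0$,
\[
\|\partial_x^km(t)\|_p\le C_k\,t^{-(k+1-1/p)/2},
\]
where $C_k$ depends only on $k,M_1,b,\nu,\Gamma$ and an upper bound for $t_*$.
\item[(ii)] As $t\to\infty$,
\begin{equation}\label{conv}
t^{(1-1/p)/2}\Big(\|m(t)-\Theta(t)\|_p+\|u(t)-\kappa\Theta(t)\|_p\Big)\to0 .
\end{equation}
\item[(iii)] If $\int r^2\Gamma(r)\,dr$ and $\int|x|\,d|m_0|$ are finite, the
left side of (\ref{conv}) is $O(t^{-1/2})$.
\end{enumerate}
\end{proposition}

\pf {\it Decay.} Multiplying (\ref{eq}) by $m$ and using $\int m^2m_x\,dx=0$
gives
\begin{equation}\label{energy}
\frac d{dt}\|m\|_2^2+2\nu\|m_x\|_2^2=(4b-2)\int(u-\kappa m)\,m\,m_x\,dx .
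\end{equation}
We shall use the estimate
\begin{equation}\label{filter}
\|u-\kappa m\|_p\le\int|g(r)|\min\big(2\|m\|_p,\ |r|\,\|m_x\|_p\big)\,dr ,
\end{equation}
and the Gagliardo--Nirenberg inequalities
\begin{equation}\label{GN}
\|m\|_\infty^3\le CM_1\|m_x\|_2^2,\qquad \|m\|_2^3\le CM_1^2\|m_x\|_2 .
\end{equation}
The latter imply $\|m\|_\infty\|m\|_2\le CM_1\|m_x\|_2$. Splitting
(\ref{filter}) at $|r|=L$, we bound the right side of (\ref{energy}) by
\[
C\Big(M_1\int_L^\infty\Gamma+L\,\|m\|_\infty\Big)\|m_x\|_2^2 .
\]
For $t\ge1$, Lemma \ref{local}(b) gives
$\|m\|_\infty^2\le\|m\|_2\|m_x\|_2\le C\|m\|_2$. Choose $L$, and then
$\delta_0$, so that the bound above is at most $\nu\|m_x\|_2^2$ whenever
$\|m\|_2\le2\delta_0$. For $t\ge t_*$ it follows that
\[
\frac d{dt}\|m\|_2^2\le-\nu\|m_x\|_2^2\le-c\,\|m\|_2^6 .
\]
Together with Lemma \ref{local}(b) for $t\le2t_*$, this yields
$\|m\|_2\le Ct^{-1/4}$ for all $t>0$.

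Now use Duhamel's formula from time $t/2$. Since
$\|J\|_1\le C\|m\|_2^2\le Ct^{-1/2}$,
\[
\|m(t)\|_4\le Ct^{-3/8}+C\int_{t/2}^t(t-s)^{-7/8}s^{-1/2}ds\le Ct^{-3/8}.
\]
Hence $\|J\|_2\le Ct^{-3/4}$, and
\[
\|m(t)\|_\infty\le Ct^{-1/2}+C\int_{t/2}^t(t-s)^{-3/4}s^{-3/4}ds\le Ct^{-1/2}.
\]
The function $T^{1/2}m(T^{1/2}x,Tt)$ solves (\ref{cons}) with $\mu$ replaced by
a dilate of the same total variation. It is bounded in $L^1\cap L^\infty$ for
$t\ge1/2$, uniformly in $T$. The second case of Lemma \ref{local}(b) gives (i).

{\it Convergence.} Let $N=J-\gamma m^2$, $w=e^{-\sigma F}$ and $h=wm$. Then
\begin{equation}\label{heq}
h_t-\nu h_{xx}=-(wN)_x,\qquad \int h\,dx=M_\sigma,\qquad
w=1-\sigma\int_{-\infty}^xh\,dy .
\end{equation}
This follows from (\ref{HC}) if $\sigma\ne0$, and from (\ref{cons}) if
$\sigma=0$. Both $w$ and the denominator of (\ref{Theta}) are bounded above and
below by positive constants. Therefore
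\begin{equation}\label{back}
\|m-\Theta\|_p\le C\|h-M_\sigma H\|_p+Ct^{-(1-1/p)/2}\|h-M_\sigma H\|_1 .
\end{equation}
Since $\int d\mu=\gamma$,
\[
N(x)=\iint\big[m(x+r_1)m(x+r_2)-m(x)^2\big]\,d\mu .
\]
By (i) and dominated convergence,
\[
\|N\|_1\le Ct^{-1/2}\iint\min\Big(1,\frac{|r_1|+|r_2|}{\sqrt t}\Big)\,d|\mu|
=o(t^{-1/2}).
\]
From (\ref{heq}),
\begin{equation}\label{hduh}
h(t)-M_\sigma H(t)=\big[S(t-1)h(1)-M_\sigma H(t)\big]
-\int_1^t\partial_xS(t-s)(wN)(s)\,ds .
\end{equation}
The bracket tends to zero in $L^1$, as for any solution of the heat equation
with integrable data. The $L^1$ norm of the integral is at most
$C\int_1^t(t-s)^{-1/2}\|N(s)\|_1ds$, which also tends to zero. So
$\|m-\Theta\|_1\to0$ by (\ref{back}). The other norms follow by interpolation
with $\|(m-\Theta)_x\|_\infty\le C/t$. The statement for $u$ follows from
(\ref{filter}) and (i).

{\it Rate.} Under the hypotheses of (iii), $|\mu|$ has a finite second moment.
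Moreover $\int(r_1+r_2)\,d\mu=0$. Indeed, $g$ is even, and the second part of
$\mu$ is invariant under $(r_1,r_2)\to(-r_2,-r_1)$. Taylor's formula and (i) then
give
\[
\|N\|_p\le C\big(\|m\|_\infty\|m_{xx}\|_p+\|m_x\|_\infty\|m_x\|_p\big)
\le Ct^{-2+1/(2p)} .
\]
Since $h(1)$ has a finite first moment, the bracket in (\ref{hduh}) is
$O(t^{-1+1/(2p)})$ in $L^p$. The integral has the same bound: use
$\int_1^\infty\|N\|_1ds<\infty$ for $s<t/2$, and the $L^p$ estimate of $N$ for
$s>t/2$. Now (\ref{back}) and (\ref{filter}) give (iii).
\done

\subsection{Convergence for all $b$ and all kernels}

\begin{theorem}[Fate of nonnegative momentum]\label{main}
Let $b\in\R$ and $\nu>0$, and let the even Lipschitz kernel $g$ satisfy
(\ref{G}). Let $m_0$ be a finite nonnegative measure with total momentum $M$.
Then the solution of (\ref{eq}) is global, and for $1\le p\le\infty$,
\[
\|\partial_x^km(t)\|_p\le C_k\,t^{-(k+1-1/p)/2}\qquad(t>0,\ k\ge0),
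\]
where $C_k$ depends only on $k,M,b,\nu,\Gamma$. The solution converges to the
Burgers wave:
\[
t^{(1-1/p)/2}\Big(\|m(t)-\Theta(t)\|_p+\|u(t)-\kappa\Theta(t)\|_p\Big)\to0
\quad\hbox{as}\quad t\to\infty .
\]
The left side is $O(t^{-1/2})$ if $\int r^2\Gamma\,dr$ and $\int|x|\,dm_0$ are
finite.
\end{theorem}

\pf The case $M=0$ is trivial. Otherwise take $M_1=M$ in Proposition
\ref{relax}. By Proposition \ref{mean}, there is $t_*\in[2,2+T]$ with
$\|m(t_*)\|_2^2\le CT^{-1/2}$. This is at most $\delta_0^2$ for a value of $T$
that depends only on $M,b,\nu,\Gamma$.
\done

\paragraph{Remarks.}
\begin{itemize}
\item The rate is optimal. If $M>0$, then
$\|\Theta(\cdot+1,t)-\Theta(\cdot,t)\|_1\ge ct^{-1/2}$ for large $t$. So a
solution and its unit translate cannot both converge faster.
\item For $\nu>0$ there are no nonzero traveling waves, stationary pulses or
time-periodic pulses with finite nonnegative momentum, whatever $b$ and $g$ may
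be.
\item Let $\kappa>0$ and $M>0$. As $\nu\to0$ with $b>-1$, the velocity
$\kappa\Theta$ tends to the ramp $x/((b+1)t)$ on $0<x<2\sqrt{\gamma Mt}$, and to
zero elsewhere \cite{Hopf}. For $b<-1$ the ramp is reflected and its cliff moves
leftward. For $b=-1$, $\Theta$ is a Gaussian.
\end{itemize}

\section{Peakons and antipeakons for $0<b\le3$}\label{signed}

From now on $g$ is the peakon kernel and $m_0$ may change sign. By scaling we
take $\alpha=1$, so that $\kappa=1$. Write $v=u_x$ and $\phi=g*F$. Then
$\phi_x=u$ and $F=\phi-v$. We use the one-sided integrals familiar from the
theory of wave breaking \cite{Con},
\[
A=u-v=\int_{-\infty}^xe^{y-x}m\,dy,\qquad B=u+v=\int_x^\infty e^{x-y}m\,dy .
\]
In terms of $F$ they are
\begin{equation}\label{AB}
A=\int_0^\infty e^{-r}\big[F(x)-F(x-r)\big]dr,\qquad
B=\int_0^\infty e^{-r}\big[F(x+r)-F(x)\big]dr .
\end{equation}
The flux is $J=um+\frac12(b-1)AB$. Hence
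\begin{equation}\label{Fpk}
F_t+uF_x+\tfrac12(b-1)AB=\nu F_{xx},\qquad u=\tfrac12(A+B).
\end{equation}
Convolution with $g$ gives the potential form of the velocity equation of
\cite{HS},
\begin{equation}\label{phi}
\phi_t-\nu\phi_{xx}=-\tfrac12u^2-P,\qquad
P=g*\Big(\frac b2u^2+\frac{3-b}2v^2\Big).
\end{equation}
Kato's inequality for (\ref{eq}) reads
\begin{equation}\label{kato}
\frac d{dt}\|m\|_1\le(1-b)\int v\,|m|\,dx .
\end{equation}
In particular, a solution continues as long as $v$ stays bounded. In this
section we move the time origin forward, so that $m_0$ is smooth with all its
derivatives in $L^1$. Constants may now depend on the solution.

\subsection{Uniform bounds when $1\le b\le3$}

\begin{lemma}[Uniform bounds]\label{bounds}
For $1\le b\le3$ the solution is global. The function $F$ and all its
derivatives are bounded on $\R\times[0,\infty)$.
\end{lemma}

\pf At a spatial minimum of $F$, (\ref{AB}) gives $A\le0\le B$. Since $b\ge1$,
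(\ref{Fpk}) gives $F_t\ge0$ there. The limits of $F$ at $\pm\infty$ are fixed,
so $F\ge\inf F_0$, and therefore $\phi\ge\inf F_0$. Since $P\ge0$, (\ref{phi})
gives $\phi\le\sup\phi_0$.

Thus $|\phi|\le C$ and $\phi_{xx}=v=\phi-F\le C$. Taylor's formula gives
$|u|\le C$. The upper bound on $v$ then gives $\int_x^{x+1}|v|\,dy\le C$ for all
$x$. Consequently the right side of
\[
u_t-\nu u_{xx}=-uv-P_x
\]
is bounded by $C(1+\|v\|_\infty)$. Duhamel's formula over a time $s\le1$ yields
\[
\|v(t)\|_\infty\le Cs^{-1/2}+Cs^{1/2}\Big(1+\sup_{[t-s,t]}\|v\|_\infty\Big).
\]
Fixing $s$ small bounds $v$ uniformly in time. Hence the solution is global, and
$F$, $A$ and $B$ are bounded. The same Duhamel argument applied to (\ref{Fpk})
bounds $F_x=m$. Lemma \ref{local}(b) and the equation bound the higher
derivatives.
\done

\subsection{Momentum cannot travel at a fixed speed}

The next proof compares $F$ with a slowly varying barrier and examines the
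solution near a contact point, in the spirit of Evans's perturbed test functions
\cite{Ev}.

\begin{lemma}[Sublinear transport]\label{slow}
For $1\le b\le3$ we have $\int_0^T\|u\|_2^2\,dt=o(T)$ as $T\to\infty$.
\end{lemma}

\pf We may assume $m_0\ne0$. Fix $\varepsilon\in(0,1)$. For
$R\ge\max(2,4\nu/\varepsilon)$, $\eta>0$ and $0\le t\le R/\varepsilon$, set
\[
\omega(x)=\int e^{-|x-y|/R}|m_0(y)|\,dy,\qquad
\Omega=e^{\varepsilon t/R}\omega,\qquad G=\chi_R*F_0-\Omega-\eta .
\]
Direct calculation gives $|F_0-\chi_R*F_0|\le\omega/2$ and
\begin{equation}\label{Gb}
G_t=-\frac{\varepsilon\Omega}R,\qquad |G_x|\le\frac{2\Omega}R,\qquad
G_{xx}\ge-\frac{2\Omega}{R^2},\qquad |\Omega_x|\le\frac\Omega R .
\end{equation}
We claim that $F>G$ throughout, for every $\eta>0$, once $R$ is large enough.

Initially $F-G\ge\eta+\omega/2$. Also $F-G\to\eta$ as $|x|\to\infty$, uniformly
in $t$. If the claim fails, there is therefore a first contact point
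$(x_1,t_1)$. By (\ref{Gb}),
\[
|G(x_1+r,t_1)-G(x_1,t_1)|\le2\,\Omega(x_1,t_1)\,(e^{|r|/R}-1).
\]
So (\ref{AB}) gives $A\le4\Omega/R$ and $B\ge-4\Omega/R$ at the contact point.
Considering the possible signs of $A$ and $B$, we obtain
$AB\le4\Omega(|A|+|B|)/R$. At that point we also have $F_t\le G_t$, $F_x=G_x$
and $F_{xx}\ge G_{xx}$. Since $0\le\frac12(b-1)\le1$, equation (\ref{Fpk}) gives
$\varepsilon\le2\nu/R+5(|A|+|B|)$. Hence
\begin{equation}\label{contact}
|A|+|B|\ge\varepsilon/10\quad\hbox{at}\quad(x_1,t_1).
\end{equation}

The contact cannot occur too early. By Lemma \ref{bounds},
\[
\omega(x_1)/2\le F_0(x_1)-G(x_1,t_1)=F_0(x_1)-F(x_1,t_1)\le Ct_1 .
\]
At $t=0$ we have $|A|+|B|\le\omega$, and $A$ and $B$ are Lipschitz in time. So
(\ref{contact}) forces $t_1\ge c\varepsilon$, with $c>0$ independent of $R$ and
$\eta$.

Suppose now that contacts $(x_n,t_n)$ occur along a sequence $R_n\to\infty$. By
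Lemma \ref{bounds}, a subsequence of
\[
F(x_n+x,t_n+t)-F(x_n,t_n)
\]
converges locally, with all derivatives, on $\R\times[-c\varepsilon,0]$. Its
limit $\tilde F$ is a bounded solution of (\ref{AB})--(\ref{Fpk}) with
$\tilde F(0,0)=0$. Since $\Omega\le e\|m_0\|_1$, the first derivatives of the
barriers tend to zero uniformly, and so $\tilde F\ge0$. Then (\ref{AB}) gives
$\tilde A\le\tilde F$ and $\tilde B\ge-\tilde F$, whence
$\tilde A\tilde B\le C\tilde F$. Therefore
\[
\tilde F_t+\tilde u\tilde F_x-\nu\tilde F_{xx}+C\tilde F\ge0 .
\]
By the strong maximum principle \cite{Nir}, $\tilde F\equiv0$. This contradicts
(\ref{contact}) and proves the claim.

Let $\eta\to0$ and put $T=R/\varepsilon$. The claim gives
$F_0-F(T)\le4\omega$. By (\ref{Feq}),
\[
\int_0^T\!\!\int J\,dx\,dt=\int\big(F_0-F(T)\big)dx\le4\|\omega\|_1
=8\,\varepsilon T\,\|m_0\|_1
\]
for all large $T$. Finally,
\[
\int J\,dx=\frac{b+1}2\|u\|_2^2+\frac{3-b}2\|v\|_2^2\ge\|u\|_2^2 .
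\]
Since $\varepsilon$ is arbitrary, the lemma follows.
\done

\subsection{Convergence without a sign condition}

\begin{theorem}[Fate of signed momentum]\label{signedthm}
Let $g$ be the peakon kernel, $0<b\le3$ and $\nu>0$. For every finite signed
measure $m_0$, the solution of (\ref{eq}) is global and bounded in $L^1$. It
satisfies conclusions (i)--(iii) of Proposition \ref{relax}, with constants that
may depend on $m_0$. In particular, $\|m(t)-\Theta(t)\|_1\to0$.
\end{theorem}

\pf For this kernel, $\|v\|_2\le\|m_x\|_2$ and
$\|u-m\|_2=\|u_{xx}\|_2\le\|m_x\|_2$. So (\ref{energy}) gives
\begin{equation}\label{small}
\frac d{dt}\|m\|_2^2\le-\nu\|m_x\|_2^2\qquad\hbox{whenever}\quad
|4b-2|\,\|m\|_\infty\le\nu .
\end{equation}
We first show that this condition holds for all large $t$.

{\it Case $0<b<1$.} Let $q=1/b>1$. The inviscid conservation of $\|m\|_q$ noted
in \cite{HS} becomes
\[
\frac d{dt}\|m\|_q^q+\frac{4\nu(q-1)}q\big\|(|m|^{q/2})_x\big\|_2^2\le0 .
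\]
Thus $u$ and $v$ are uniformly bounded, and the solution is global. The
inequality $\|f\|_\infty^2\le\|f\|_2\|f_x\|_2$ with $f=|m|^{q/2}$ gives
$\int_0^\infty\|m\|_\infty^{2q}\,dt<\infty$. The maximum principle gives
$\|m(t+s)\|_\infty\le e^{Cs}\|m(t)\|_\infty$. Hence $\|m(t)\|_\infty\to0$.

{\it Case $1\le b\le3$.} By Lemmas \ref{bounds} and \ref{local}(b),
\[
\|m(t)\|_2^2=\int u\,(m-m_{xx})\,dx\le C\,\|u(t)\|_2\,\|m(t-1)\|_2 .
\]
Integration in time and Lemma \ref{slow} give
\[
\int_0^T\|m\|_2^2\,dt\le C+C\int_0^T\|u\|_2^2\,dt=o(T).
\]
So $\|m\|_2$ takes arbitrarily small values. Also
$\|m\|_\infty^3\le C\|m_x\|_\infty\|m\|_2^2\le C\|m\|_2^2$. By (\ref{small}),
once $\|m\|_2$ is small enough it remains so, and the condition holds from then
on.

In both cases (\ref{small}) gives $\int_0^\infty\|m_x\|_2^2\,dt<\infty$. Since
$\int v|u|\,dx=0$, inequality (\ref{kato}) implies
\[
\frac d{dt}\|m\|_1\le(1-b)\int v\,\big(|m|-|u|\big)\,dx\le|1-b|\,\|m_x\|_2^2 .
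\]
Thus $\|m\|_1$ is bounded. By (\ref{GN}), $\int_0^\infty\|m\|_2^6\,dt<\infty$,
so Proposition \ref{relax} applies.
\done

\section{Viscous peakon-antipeakon collisions for $b>3$}\label{blowup}

We now show that viscosity fails to regularize head-on collisions when $b>3$.
The proof uses Kaplan's test function method \cite{Kap}, together with a
monotonicity property of $u_x^2-u^2$.

\begin{theorem}[Viscous blow-up]\label{blow}
Let $g=\frac12e^{-|x|}$ and $b>3$. There are a function $\psi$, positive and
strictly decreasing in $|x|$, and constants $c_*,C_*>0$, all depending only on
$b$, with the following property. Let $m_0\ne0$ be an odd finite measure that is
nonpositive on $x>0$. Then $Y_0=\int\psi'u_0\,dx$ is positive, and
\[
T_*\le C_*/Y_0\qquad\hbox{whenever}\quad 0<\nu\le c_*Y_0 .
\]
This applies to $u_0=c\,(e^{-|x+q|}-e^{-|x-q|})$ for any $c,q>0$.
\end{theorem}

\pf {\it Monotonicity.} By Lemma \ref{local}(c), $m(t)$ is odd and nonpositive
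on $x>0$. Put $D=v^2-u^2=-AB$, which is even, and let $D_\pm\ge0$ denote its
positive and negative parts. On $x\ge0$ we have $B\le0$ and
\[
(e^xA)_x=e^xm\le0,\qquad(-e^{-x}B)_x=e^{-x}m\le0 .
\]
Hence $D_+=(e^xA)_+\,(-e^{-x}B)$ is nonincreasing on $x\ge0$. Where $D>0$ and
$x\ge0$, we have $A>0>B$, so that $-v\ge\sqrt D$.

{\it The test function.} Let $e_k=\frac k2e^{-k|x|}$. Choose
\[
k\ge9,\qquad k^2\ge2b,\qquad
c_0=\min\Big(\frac{b-3}4,\frac1{160}\Big),\qquad n=\frac{6k}{c_0}\,,
\]
and set
\[
\psi=e_k*e_n=\frac{n^2e_k-k^2e_n}{n^2-k^2},\qquad\zeta=g*\psi .
\]
Both functions are even, decreasing in $|x|$ and of unit integral. Since
$e_n\le(n/k)e_k$ and $n\ge2k$,
\begin{equation}\label{psi}
\psi\ge\tfrac23e_k,\qquad e_n\le\frac{3n}{2k}\psi,\qquad
\psi''=k^2(\psi-e_n),\qquad\zeta''=\zeta-\psi .
\end{equation}
In particular $|\psi''|\le C_1\psi$. On $|x|\le1/k$ we have
$\psi\ge k/(3e)\ge1\ge2\zeta$. Define
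\[
Y=-\int\psi v\,dx,\quad Q=\int\psi v^2dx,\quad X=\int\psi u^2dx,\quad
I=\int(\psi-\zeta)D_+\,dx .
\]
Then $Y^2\le Q$, and $Y(t)\to Y_0$ as $t\to0$. We have $Y_0>0$ because $u_0$ is
odd and negative on $x>0$. Also $I=2\int_0^\infty\zeta'\,(D_+)_x\,dx\ge0$.

{\it The evolution of $Y$.} Differentiate (\ref{phi}) twice and use
\[
\frac b2u^2+\frac{3-b}2v^2=\frac32u^2-\frac{b-3}2D .
\]
This gives
\[
\frac{dY}{dt}=-\nu\int\psi''v+\frac12\int\psi''u^2
+\frac32\int(\zeta-\psi)u^2+\frac{b-3}2\int(\psi-\zeta)D .
\]
Since $D_-\le u^2$, the last integral is at least $I-X$. Since $u(0,t)=0$,
integration by parts gives $\int e_nu^2\le4n^{-2}\int e_nv^2$. So (\ref{psi})
implies
\[
\frac12\int\psi''u^2\ge\frac{k^2}2X-\frac{3k}nQ=\frac{k^2}2X-\frac{c_0}2Q .
\]
Using $k^2\ge2b$, we arrive at
\begin{equation}\label{dY}
\frac{dY}{dt}\ge\frac{k^2}4X+\frac{b-3}2I-\frac{c_0}2Q-C_1\nu\sqrt Q .
\end{equation}

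{\it Coercivity.} Let $d=D_+(1/k)$. Since $\int(\psi-\zeta)=0$, we may write
$I=\int(\psi-\zeta)(D_+-d)$. The integrand is at least $\frac12\psi(D_+-d)\ge0$
on $|x|\le1/k$, and at least $-\psi d$ elsewhere. Thus
$I\ge\frac12\int\psi(D_+-d)_+-d$, and so
\[
\int\psi D_+\,dx\le2I+3d .
\]
If $d>0$, then $-v\ge\sqrt d$ on $|x|\le1/k$, so $|u|\ge\sqrt d\,|x|$ there.
This gives $X\ge2d/(9ek^2)$, and hence $d\le13k^2X$. Consequently
\[
Q\le\int\psi D_+\,dx+X\le2I+40k^2X .
\]
By the choice of $c_0$, the first two terms of (\ref{dY}) sum to at least
$c_0Q$. Therefore
\[
\frac{dY}{dt}\ge\frac{c_0}2Q-C_1\nu\sqrt Q\ge\frac{c_0}4Y^2
\qquad\hbox{as long as}\quad Y\ge\frac{4C_1\nu}{c_0}\,.
\]
If $Y_0\ge8C_1\nu/c_0$, this condition persists, and $Y$ cannot remain finite
beyond the time $4/(c_0Y_0)$.
\done

\begin{corollary}[The threshold $b=3$]
Let $g$ be the peakon kernel, $b>0$ and $\nu>0$. All solutions of (\ref{eq})
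with finite measure data are global if and only if $b\le3$. In that case they
all converge to their Burgers waves.
\end{corollary}

\pf Combine Theorems \ref{signedthm} and \ref{blow}, noting that $Y_0$ is
proportional to the amplitude of the data.
\done

\section{Conclusions}\label{concl}

For nonnegative momentum on the line, the viscous b-family has a single
large-time wave structure. The balance parameter and the kernel enter it only
through the coefficient $\gamma=\frac12(b+1)\int g$. The proof rests on the
weighted inequality (\ref{keyineq}), which requires neither an energy nor
integrability.

\paragraph{Regions of $b$.} For a kernel with $\int g>0$, Theorem \ref{main}
gives the following picture.
\begin{description}
\item (V1) For $b>-1$, every nonzero solution with $m_0\ge0$ ends as a rightward
Burgers ramp and cliff. This proves the viscous stability reported in \cite{HS}
for $-1<b<1$, for data of any size. It extends that stability to the whole pulson
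region $b>1$.
\item (V2) For $b=-1$, the limit is a Gaussian.
\item (V3) For $b<-1$, leftons and all other nonnegative pulses end as a
leftward ramp and cliff.
\end{description}
The stable inviscid peakons and leftons keep their amplitude forever. Hence the
limits $t\to\infty$ and $\nu\to0$ do not commute in those regions.

\paragraph{Effects of sign changes.} For the peakon kernel, the Burgers wave
attracts all solutions when $0<b\le3$. For $b>3$, head-on collisions can blow up
in spite of viscosity, so Theorem \ref{main} is false in general without its
sign condition.

\paragraph{Remaining questions.} We have not determined the behavior of large
sign-changing solutions for $b\le0$. Nor have we found the sharp dependence of
our constants on $\nu$, which would measure how long the inviscid wave patterns
survive.

\end{document}
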